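\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,mathtools,amssymb}
\usepackage{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{STR}{Strichartz Estimate}
\newtheorem*{FPS}{Finite Propagation Speed}
\newtheorem*{AFT}{Analytic Fredholm Theorem}
\newtheorem*{keywords}{Keywords}
\newtheorem*{MSC}{MSC2020}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short construction of multi-solitary waves\\ for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bellazzini, Ghimenti and Le Coz on the existence of solutions of the nonlinear Klein-Gordon equation in $\R^d$ that converge exponentially to a sum of boosted standing waves. The solution is obtained by a contraction in an exponentially weighted space. For all weights outside a countable set, the linearized equation around one soliton is solvable by the analytic Fredholm theorem, and an algebraic identity combines the one-soliton inverses. No coercivity, modulation or conservation law is used. As a result, the standing waves need not be stable, nondegenerate or ground states.
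\end{abstract}

\begin{keywords}
Klein-Gordon equation, multi-soliton, analytic Fredholm theorem
\end{keywords}

\begin{MSC}
35L71, 35C08, 35Q51, 35B40.
\end{MSC}

\section{Introduction}

This paper concerns the focusing Klein-Gordon equation
\begin{equation}\label{eq:nlkg}\tag{\textsc{nlkg}}
u_{tt}-\Delta u+mu=f(u),\qquad f(z):=|z|^{p-1}z,
\end{equation}
for $u:\R\times\R^d\to\C$, with $d\geq1$, $m>0$ and $p>1$.

Given $|\omega|<\sqrt m$, a \emph{bound state} is a nonzero solution $\varphi_\omega\in H^1(\R^d,\C)$ of
\begin{equation}\label{eq:bound}
-\Delta\varphi_\omega+(m-\omega^2)\varphi_\omega=f(\varphi_\omega).
\end{equation}
The positive radial one is the \emph{ground state}. Each bound state gives a \emph{standing wave} $e^{i\omega t}\varphi_\omega(x)$. Applying a Lorentz boost of velocity $|v|<1$, a phase shift and a translation, one gets the \emph{soliton}
\begin{equation}\label{eq:soliton}
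e^{i\frac\omega\gamma t+i\theta}\varphi_{\omega,v}(x-vt-x_0),
\qquad
\varphi_{\omega,v}(x):=e^{-i\gamma\omega v\cdot x}\varphi_\omega\big(x+(\gamma-1)x_v\big),
\end{equation}
which again solves~\eqref{eq:nlkg}. Here $\gamma:=(1-|v|^2)^{-1/2}$, and $x_v$ is the orthogonal projection of $x$ on $\R v$. A \emph{multi-soliton} is a solution whose distance to a sum of solitons tends to zero as $t\to+\infty$.

For non-integrable equations, the usual construction of multi-solitons goes back to Merle~\cite{Me90}, Martel~\cite{Ma05} and Martel and Merle~\cite{MaMe06}. One solves the equation backward from a sequence of large times, controls these solutions by a localized energy which is coercive up to finitely many directions, and passes to the limit. Bellazzini, Ghimenti and Le Coz~\cite{BeGhLe14} carried this out for~\eqref{eq:nlkg} with ground states in the stable range
\begin{equation}\label{eq:stable}
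1<p<1+\frac4d,\qquad \frac1{1+\frac4{p-1}-d}<\frac{\omega^2}m<1.
\end{equation}
For real-valued solutions, so that $\omega=0$, C\^ote and Mu\~noz~\cite{CoMu14} treated ground states and C\^ote and Martel~\cite{CoMa18} treated all bound states. Both works follow the same scheme, with an additional argument for the unstable directions.

Fixed point constructions are also known. Le Coz, Li and Tsai~\cite{LeLiTs15} gave one for Schr\"odinger equations when the relative speeds are large; the interactions then decay so fast that the linearized potential is a small perturbation. Chen and Jendrej~\cite{ChJe19} proved exponential dichotomies for Klein-Gordon equations with moving potentials, and proposed to construct multi-solitons from them by the Lyapunov-Perron method. They later used a fixed point to construct multi-kinks~\cite{ChJe22}, and classified the multi-solitons of the real cubic equation in $\R^3$~\cite{ChJe23}. These works are the closest in spirit to ours. Their linear theory rests on a description of the stable, unstable and null modes and on energy functionals.

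Our purpose is to show that none of this information on the solitons is needed. We prove the following result.

\begin{theorem}\label{thm:1}
Assume that $p>1$ and $(d-1)(p-1)\leq4$. Let $N\geq2$ and let $R_1,\dots,R_N$ be solitons~\eqref{eq:soliton}, built on arbitrary bound states, with parameters $(\omega_j,\theta_j,v_j,x_j)$ such that $|\omega_j|<\sqrt m$, $|v_j|<1$ and $v_j\neq v_k$ for $j\neq k$. Set
\[
v_\star:=\min_{j\neq k}|v_j-v_k|,\qquad\omega_\star:=\max_j|\omega_j|.
\]
For every $\alpha\in(0,\frac12)$ there exist $T_0\in\R$ and a solution $u\in\mathcal C([T_0,+\infty),H^1)\cap\mathcal C^1([T_0,+\infty),L^2)$ of~\eqref{eq:nlkg} such that, for all $t\geq T_0$,
\[
\norm[\bigg]{u(t)-\sum_{j=1}^NR_j(t)}_{H^1}+\norm[\bigg]{\partial_tu(t)-\sum_{j=1}^N\partial_tR_j(t)}_{L^2}\leq e^{-\alpha\sqrt{m-\omega_\star^2}\,v_\star t}.
\]
\end{theorem}

\begin{remark}
The main theorem of~\cite{BeGhLe14} is this statement for ground states satisfying~\eqref{eq:stable}, with some $\alpha=\alpha(d,N)>0$. It is therefore contained in Theorem~\ref{thm:1} (for $N=1$ the soliton itself is the solution). On the other hand, the real-valued results of~\cite{CoMu14,CoMa18} also cover energy-subcritical powers $p>1+\frac4{d-1}$, which we do not consider.
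\end{remark}

The idea of the proof is as follows. We write $u=\sum R_j+w$ and look for $w$ of size $e^{-\lambda t}$. Let $G$ solve the free equation from $t=+\infty$ and let $V_j:=f'(R_j)$. All we need from the linearized equation is a \emph{right inverse} of $1-G\sum V_j$ on a weighted $L^2$ space.

In the frame of the $j$-th soliton, $GV_j$ is a convolution in time whose kernel takes values in the compact operators. Hence $1-GV_j$ is invertible for all $\lambda>0$ outside a countable set (Lemma~\ref{lem:one}). We need not locate this set, because $\lambda$ may be chosen anywhere in an interval. Next, since the solitons separate, $V_kGV_j$ is small at large times if $j\neq k$ (Lemma~\ref{lem:decoupling}), and this allows us to combine the $N$ inverses. A contraction then produces $w$.

The individual devices are classical. Choosing an exponential weight that avoids the poles of a resolvent is familiar from Agmon and Nirenberg~\cite{AgNi63}. The formula combining the inverses is Faddeev's device from few-body scattering~\cite{Fa61}, which Yajima~\cite{Ya80} used for moving potentials. Contracting at the level of $H^{1/2}$ and recovering $H^1$ separately is standard in the local theory, see e.g.~\cite[Section~2]{KiStVi14}. To our knowledge, they have not been combined in this way to construct multi-solitons.

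Section~\ref{sec:context} fixes the notation and states the tools that we quote. Section~\ref{sec:proof} proves Theorem~\ref{thm:1}, assuming the existence of the right inverse. That inverse is constructed for one soliton in Section~\ref{sec:one} and for a sum of solitons in Section~\ref{sec:uniform}. Two routine estimates are proved in the Appendix.

\section{Mathematical context}\label{sec:context}

We identify $\C$ with $\R^2$, and operators are real-linear unless stated otherwise. The map $f$ is of class $\mathcal C^1$, and its differential satisfies
\begin{equation}\label{eq:gauge}
|f'(z)|=p|z|^{p-1},\qquad f'(e^{i\theta}z)=e^{i\theta}f'(z)e^{-i\theta}.
\end{equation}
We set $q:=2+\frac4{d-1}$ if $d\geq2$ and $q:=p+1$ if $d=1$, and we denote by $q'$ the conjugate exponent. In both cases $p-1\leq q-2$ and $H^1\hookrightarrow L^q$. We write $\vec w:=(w,\partial_tw)$. Constants $C$ may depend on the equation, on the solitons and on the rate $\lambda$, but never on the parameters $T$ and $h$ introduced below.

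\paragraph{Solitons.}
Bound states are of class $\mathcal C^2$ and tend to zero at infinity together with their gradients~\cite[Theorem~8.1.1]{Ca03}. If $0<\kappa<\sqrt{m-\omega^2}$, then~\eqref{eq:bound} gives $\Delta|\varphi_\omega|\geq\kappa^2|\varphi_\omega|$ at points outside a large ball where $\varphi_\omega\neq0$. Since $\Delta e^{-\kappa|x|}\leq\kappa^2e^{-\kappa|x|}$, the maximum principle yields $|\varphi_\omega|\leq C_\kappa e^{-\kappa|x|}$. As $|x+(\gamma-1)x_v|\geq|x|$, we can therefore write
\begin{equation}\label{eq:profile}
R_j(t,x)=e^{i\sigma_jt}\Phi_j(x-v_jt),\qquad|\Phi_j(x)|\leq C_\kappa e^{-\kappa|x|}\quad\text{for all }0<\kappa<\kappa_\star:=\sqrt{m-\omega_\star^2},
\end{equation}
where $\sigma_j\in\R$ and $\Phi_j\in H^1$ is Lipschitz. Apart from the fact that $R_j$ solves~\eqref{eq:nlkg}, nothing else about the solitons will be used. We put
\[
R:=\sum_jR_j,\quad M:=\sup|R|,\quad V_j:=f'(R_j),\quad V:=\sum_jV_j,\quad\mathcal I:=f(R)-\sum_jf(R_j).
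\]

\paragraph{The free equation.}
Let $\Lambda:=\sqrt{m-\Delta}$ and $S(s):=\Lambda^{-1}\sin(s\Lambda)$. The solution of $(\partial_t^2-\Delta+m)w=g$ vanishing at $t=+\infty$ is
\begin{equation}\label{eq:G}
Gg(t):=\int_0^\infty S(s)g(t+s)\,ds.
\end{equation}
We use two classical properties of this equation.

\begin{FPS}
For $s\geq0$ and $\phi\in L^2(\R^d)$, the support of $S(s)\phi$ lies within distance $s$ of the support of $\phi$.
\end{FPS}

\begin{STR}
Let $I,J$ be intervals of length one and let $g$ vanish outside $I\times\R^d$. If the right-hand side below is finite, then $w=Gg$ satisfies $\vec w\in\mathcal C(\R,H^{1/2}\times H^{-1/2})$ and
\[
\sup_{t\in\R}\norm{\vec w(t)}_{H^{1/2}\times H^{-1/2}}+\norm{w}_{L^q(J\times\R^d)}\leq C\min\big\{\norm{g}_{L^{q'}(I\times\R^d)},\norm{g}_{L^2(I,H^{-1/2})}\big\},
\]
with $C$ independent of $I$ and $J$.
\end{STR}

For $d\geq2$, the bound by the first norm is the estimate of Strichartz~\cite{St77}; see~\cite[Lemma~2.1 and the remark following it]{KiStVi14}, to which any $m>0$ reduces by scaling. The bound by the second norm follows from the homogeneous case of the same estimate and Minkowski's inequality. For $d=1$, both bounds follow directly from~\eqref{eq:G}, because $H^{1/2}\hookrightarrow L^q$ and $L^{q'}\hookrightarrow H^{-1/2}$.

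Our last tool is~\cite[Theorem~VI.14]{ReSi80}.

\begin{AFT}
Let $F$ be a holomorphic map from a connected open set $D\subset\C$ to the compact operators on a complex Hilbert space. If $1-F(\zeta)$ is invertible for one $\zeta\in D$, then it is invertible for all $\zeta$ outside a discrete subset of $D$.
\end{AFT}

\paragraph{Weighted spaces.}
Given $\lambda>0$ and $T\in[-\infty,+\infty)$, let $L^r_T$ be the space with norm
\[
\norm{w}_{L^r_T}:=\norm{e^{\lambda t}w}_{L^r((T,+\infty)\times\R^d)}.
\]
Since $\norm{S(s)}_{L^2\to L^2}\leq m^{-1/2}$ and $\norm{g(\cdot+s)}_{L^2_T}\leq e^{-\lambda s}\norm{g}_{L^2_T}$, the operator $G$ is bounded on $L^2_T$, uniformly in $T$. For $T\geq0$ we set
\[
X:=L^2_T\cap L^q_T,\qquad Y:=L^2_T+L^{q'}_T,\qquad
\norm{w}_Z:=\norm{w}_X+\sup_{t\geq T}e^{\lambda t}\norm{\vec w(t)}_{H^{1/2}\times H^{-1/2}},
\]
where $Z$ consists of the $w$ with finite norm such that $\vec w$ is continuous in $H^{1/2}\times H^{-1/2}$. Summing the Strichartz Estimate over unit intervals (Lemma~\ref{lem:weighted}) shows that $G$ maps $Y$ to $Z$, with
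\begin{equation}\label{eq:weighted}
\norm{Gg}_Z\leq C\norm{g}_{L^{q'}_T},\qquad
\norm{Gg}_Z\leq C\norm{e^{\lambda t}g}_{L^2((T,+\infty),H^{-1/2})}\leq C\norm{g}_{L^2_T}.
\end{equation}
Finally, if $w,\tilde w$ lie in the unit ball of $X$, their unweighted $L^q$ norms are at most $e^{-\lambda T}$. Since $\frac1{q'}=\frac{q-2}q+\frac1q$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm[\big]{(|w|+|\tilde w|)^{q-2}z}_{L^{q'}_T}\leq\delta_T\norm{z}_{L^q_T},\qquad\delta_T:=(2e^{-\lambda T})^{q-2}\xrightarrow[T\to+\infty]{}0.
\end{equation}

\section{Existence of Multi-Solitons}\label{sec:proof}

In this section we deduce Theorem~\ref{thm:1} from the following linear statement, which is proved in Section~\ref{sec:uniform}.

\begin{proposition}[Uniform Right Inverse]\label{prop:inverse}
There is a countable set $\Sigma\subset(0,+\infty)$ with the following property. If $\lambda\in(0,+\infty)\setminus\Sigma$, then for all large $T$ there is an operator $B$ on $L^2_T$ such that $(1-GV)B=1$ and $\norm{B}\leq C$.
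\end{proposition}

Given $\alpha<\frac12$, we fix for the rest of the section
\[
\lambda\in\big(\alpha\kappa_\star v_\star,\tfrac12\kappa_\star v_\star\big)\setminus\Sigma.
\]
The exponential decay of the profiles then implies (Lemma~\ref{lem:interactions}) that
\begin{equation}\label{eq:interactions}
\norm{\mathcal I}_{L^2_T}+\sup_{t\geq T}\norm{f'(R(t))-V(t)}_{L^\infty}\xrightarrow[T\to+\infty]{}0.
\end{equation}
The function $u=R+w$ solves~\eqref{eq:nlkg} as soon as
\begin{equation}\label{eq:w}
w=G\big(f(R+w)-f(R)+\mathcal I\big).
\end{equation}

\begin{lemma}[Contraction]\label{lem:contraction}
For all large $T$, equation~\eqref{eq:w} has a solution $w\in Z$ with $\norm{w}_X\leq1$.
\end{lemma}

\begin{proof}
For $g\in Y$, the function $w=BGg$ satisfies $\norm{w}_{L^2_T}\leq C\norm{g}_Y$ and $w=G(Vw+g)$. As $V$ is bounded, \eqref{eq:weighted} gives
\[
\norm{BGg}_Z\leq C_0\norm{g}_Y,
\]
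with $C_0$ independent of $T$. It is therefore enough to find a fixed point of $BG\mathcal N$ in the unit ball of $X$, where
\[
\mathcal N(w):=f(R+w)-f(R)-Vw+\mathcal I.
\]
Let $\varepsilon:=1/(8C_0)$. Since $f'$ is uniformly continuous on bounded sets and $p-1\leq q-2$, there is $C_\varepsilon$ such that
\[
|f'(a+z)-f'(a)|\leq\varepsilon+C_\varepsilon|z|^{q-2}\qquad\text{for }|a|\leq M,\ z\in\C.
\]
For large $T$ we also have $|f'(R)-V|\leq\varepsilon$ on $\{t\geq T\}$ by~\eqref{eq:interactions}. Hence
\[
|\mathcal N(w)-\mathcal N(\tilde w)|\leq\big(2\varepsilon+C_\varepsilon(|w|+|\tilde w|)^{q-2}\big)|w-\tilde w|.
\]
We place the first term in $L^2_T$ and the second in $L^{q'}_T$. By~\eqref{eq:holder}, on the unit ball of $X$ the map $BG\mathcal N$ has Lipschitz constant at most $C_0(2\varepsilon+C_\varepsilon\delta_T)$, which is less than $\frac12$ for large $T$. Moreover, $\norm{BG\mathcal N(0)}_X\leq C_0\norm{\mathcal I}_{L^2_T}\leq\frac12$ for large $T$. So $BG\mathcal N$ is a contraction of the unit ball into itself.
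\end{proof}

It remains to gain half a derivative.

\begin{lemma}[Regularity]\label{lem:regularity}
For large $T$, the solution given by Lemma~\ref{lem:contraction} satisfies $\vec w\in\mathcal C([T,+\infty),H^1\times L^2)$ and $\sup_{t\geq T}e^{\lambda t}\norm{\vec w(t)}_{H^1\times L^2}<+\infty$.
\end{lemma}

\begin{proof}
For $h\in\R^d$, write $\phi^h:=\phi(\cdot+h)$ for the spatial translate and $D_h\phi:=\phi^h-\phi$. By Plancherel's identity and the formula $\int|e^{ih\cdot\xi}-1|^2|h|^{-d-1}dh=c_d|\xi|$, every $\phi\in H^s$ satisfies
\begin{equation}\label{eq:half}
\norm{\phi}_{H^{s+1/2}}^2\simeq\norm{\phi}_{H^s}^2+\int_{\R^d}\norm{D_h\phi}_{H^s}^2\frac{dh}{|h|^{d+1}},
\end{equation}
where the two sides may be infinite.

Using a smooth cutoff, split $f=f_1+f_2$, with $f_1$ globally Lipschitz and $f_2\in\mathcal C^1$ vanishing on $\{|z|\leq M+1\}$. Then $w=G(g_1+g_2)$, where
\[
g_1:=f_1(R+w)-f_1(R)+\mathcal I\in L^2_T,\qquad g_2:=f_2(R+w).
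\]
For $|a|\leq M$, the derivative $f_2'(a+z)$ vanishes when $|z|\leq1$, so that $|f_2'(a+z)|\leq C\min\{|z|^{q-2},|z|^{q-1}\}$. Since $R$ is bounded and Lipschitz in $x$, it follows that
\begin{align*}
|D_hg_2|&\leq|f_2(R^h+w^h)-f_2(R^h+w)|+|f_2(R^h+w)-f_2(R+w)|\\
&\leq C(|w|+|w^h|)^{q-2}|D_hw|+C\min\{1,|h|\}\,|w|^{q-1}.
\end{align*}
As $G$ commutes with $D_h$, \eqref{eq:weighted} and~\eqref{eq:holder} give
\[
\norm{D_hw}_Z\leq C\norm{e^{\lambda t}D_hg_1}_{L^2((T,+\infty),H^{-1/2})}+C\delta_T\norm{D_hw}_Z+C\min\{1,|h|\}.
\]
The left-hand side is finite, so the middle term can be absorbed when $T$ is large. We square, integrate in $h$, and apply~\eqref{eq:half} with $s=-\frac12$ to $g_1(t)$. This yields
\[
\int_{\R^d}\norm{D_hw}_Z^2\frac{dh}{|h|^{d+1}}\leq C\norm{g_1}_{L^2_T}^2+C<+\infty.
\]
The desired bound is now~\eqref{eq:half} applied to $w(t)$ with $s=\frac12$ and to $\partial_tw(t)$ with $s=-\frac12$. Continuity follows by applying~\eqref{eq:half} to $\vec w(t)-\vec w(t')$ and using dominated convergence in $h$.
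\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Fix $T$ large enough for Lemmas~\ref{lem:contraction} and~\ref{lem:regularity}. Then $u:=R+w$ solves~\eqref{eq:nlkg} on $[T,+\infty)$, has the required regularity, and satisfies
\[
\norm{u(t)-R(t)}_{H^1}+\norm{\partial_tu(t)-\partial_tR(t)}_{L^2}\leq C_1e^{-\lambda t}
\]
for some $C_1$. Since $\lambda>\alpha\kappa_\star v_\star$, the right-hand side is at most $e^{-\alpha\kappa_\star v_\star t}$ for $t\geq T_0$, provided $T_0\geq T$ is large enough.
\end{proof}

\section{Linearization around one soliton}\label{sec:one}

For a single soliton we work on the whole time axis, where the Fourier transform in $t$ is available.

\begin{lemma}[One Soliton]\label{lem:one}
For each $j$ there is a countable set $\Sigma_j$ such that $1-GV_j$ is invertible on $L^2_{-\infty}$ for all $\lambda\in(0,+\infty)\setminus\Sigma_j$.
\end{lemma}

\begin{proof}
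\emph{Step 1: Reduction to a convolution.}
We drop the index $j$ from $\sigma_j$, $v_j$, $\Phi_j$ and set $W:=f'(\Phi)$. By~\eqref{eq:gauge} and~\eqref{eq:profile}, $V_j(t,x)=e^{i\sigma t}W(x-vt)e^{-i\sigma t}$. The substitution
\[
w(t,x)=e^{-\lambda t}e^{i\sigma t}z(t,x-vt)
\]
is an isometry between $L^2_{-\infty}$ and $L^2(\R\times\R^d)$. Since $S(s)$ commutes with phase shifts and with the translations $\tau_y\phi:=\phi(\cdot-y)$, it turns $GV_j$ into the operator
\[
\mathcal Az(t):=\int_0^\infty e^{-\lambda s}A(s)z(t+s)\,ds,\qquad
A(s):=\big(e^{i\sigma s}\tau_{vs}\sin(s\Lambda)\big)\big(\Lambda^{-1}W\big).
\]
The matrix $W(x)$ is bounded and tends to zero at infinity. By Rellich's theorem $W^*\Lambda^{-1}$ is compact on $L^2(\R^d)$, and so is its adjoint $\Lambda^{-1}W$. The first factor in $A(s)$ has norm at most one and is strongly continuous in $s$. Hence $A$ is a bounded, norm-continuous function with values in the compact operators. It does not depend on $\lambda$.

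\emph{Step 2: Inversion of the symbol.}
We regard $A(s)$ as an operator on $L^2(\R^d,\R^2)$, the factor $e^{i\sigma s}$ being a rotation matrix, and extend it complex-linearly to $L^2(\R^d,\C^2)$. Its Laplace transform
\[
F(\zeta):=\int_0^\infty e^{-\zeta s}A(s)\,ds,\qquad\Re\zeta>0,
\]
is holomorphic and compact-valued, and $\norm{F(\zeta)}\leq C/\Re\zeta$. Thus $1-F(\zeta)$ is invertible for large $\Re\zeta$. By the Analytic Fredholm Theorem, it is invertible outside a discrete, hence countable, subset of the half-plane. Let $\Sigma_j$ be the set of real parts of the exceptional points.

If $\lambda\notin\Sigma_j$, the function $\eta\mapsto(1-F(\lambda-i\eta))^{-1}$ is norm-continuous on $\R$. By the Riemann-Lebesgue lemma, $\norm{F(\lambda-i\eta)}\to0$ as $|\eta|\to+\infty$, so this function is bounded. The Fourier transform in $t$ turns $1-\mathcal A$ into multiplication by $1-F(\lambda-i\eta)$. By Plancherel's theorem, $1-\mathcal A$ is therefore invertible on $L^2(\R\times\R^d,\C^2)$. It commutes with complex conjugation in $\C^2$, so its inverse preserves $\R^2$-valued functions.
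\end{proof}

\begin{remark}
Solutions of the linearized equation that grow backward in time faster than $e^{-\lambda t}$ are allowed. They correspond to exceptional points with $\Re\zeta>\lambda$, and their only effect is that $(1-GV_j)^{-1}g$ at time $t$ may also depend on the past of $g$. This is why stability plays no role.
\end{remark}

\section{Uniform Right Inverse}\label{sec:uniform}

We now prove Proposition~\ref{prop:inverse}. The starting point is that a wave needs a time proportional to $t$ to travel from one soliton to another, and the weight makes such a long journey negligible.

\begin{lemma}[Decoupling]\label{lem:decoupling}
For every $\lambda>0$ and $j\neq k$, we have $\norm{V_kGV_j}_{L^2_T\to L^2_T}\to0$ as $T\to+\infty$.
\end{lemma}

\begin{proof}
Let $T>0$ and $\rho:=v_\star T/4$, and let $\tilde V_l$ be $V_l$ truncated to $\{|x-v_lt|\leq\rho\}$. Since $\norm{V_l-\tilde V_l}_{L^\infty}\to0$ as $T\to+\infty$, it suffices to estimate $\tilde V_kG\tilde V_j$. Let $t\geq T$. By Finite Propagation Speed, the operator $\tilde V_k(t)S(s)\tilde V_j(t+s)$ vanishes unless
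\[
|v_kt-v_j(t+s)|\leq2\rho+s.
\]
This inequality implies $4\rho\leq v_\star t\leq2\rho+2s$, that is $s\geq\rho$. Therefore
\[
\norm{\tilde V_kG\tilde V_j}_{L^2_T\to L^2_T}\leq C\int_\rho^\infty e^{-\lambda s}ds\xrightarrow[T\to+\infty]{}0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Let $\Sigma:=\bigcup_j\Sigma_j$, take $\lambda\notin\Sigma$, and write $K_j:=GV_j$. Given $g\in L^2_T$, extend it by zero, apply the inverse from Lemma~\ref{lem:one}, and restrict the result to $t>T$. Call this function $B_jg$. Since $K_jw(t)$ involves only the values of $w$ at later times, we have
\[
(1-K_j)B_j=1\quad\text{on }L^2_T,\qquad\norm{B_j}\leq C.
\]
Set $\tilde B:=1+\sum_jK_jB_j$. Using $(1-K_j)K_jB_j=K_j(1-K_j)B_j=K_j$, we find
\[
(1-GV)\tilde B=1-\sum_kK_k+\sum_j(1-K_j)K_jB_j-\sum_{j\neq k}K_kK_jB_j=1-P,
\]
where
\[
P:=\sum_{j\neq k}G(V_kGV_j)B_j.
\]
By Lemma~\ref{lem:decoupling}, $\norm{P}\leq\frac12$ for large $T$. The operator $B:=\tilde B(1-P)^{-1}$ has the required properties.
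\end{proof}

\appendix
\section{Appendix}

\begin{lemma}[Weighted Strichartz estimate]\label{lem:weighted}
For $\lambda>0$ and $T\geq0$, the operator $G$ maps $Y$ to $Z$ and satisfies~\eqref{eq:weighted}.
\end{lemma}

\begin{proof}
For $g$ in either of the two spaces appearing in~\eqref{eq:weighted}, the integral~\eqref{eq:G} converges in $L^2(\R^d)$, because $L^{q'}\hookrightarrow H^{-1}$ and $S(s)$ maps $H^{-1}$ to $L^2$ uniformly in $s$. Let $I_n:=[T+n,T+n+1)$ and $g_n:=\mathbf 1_{I_n}g$ for $n\geq0$. Let $a_n$ be the norm of $g_n$ in the weighted space under consideration. Since $q'\leq2$, in both cases $\norm{(a_n)}_{\ell^2}$ is at most the norm of $g$.

The function $Gg_n$ vanishes on $I_k$ for $k>n$, and for $k\leq n$ we apply the Strichartz Estimate. Summing over $n$, we see that $w=Gg$ satisfies
\[
\sup_{t\in I_k}e^{\lambda t}\norm{\vec w(t)}_{H^{1/2}\times H^{-1/2}}+\norm{e^{\lambda t}w}_{L^q(I_k\times\R^d)}\leq C\sum_{n\geq k}e^{-\lambda(n-k)}a_n=:b_k.
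\]
The first term also controls $\norm{e^{\lambda t}w}_{L^2(I_k\times\R^d)}$. As $\ell^2\subset\ell^q\subset\ell^\infty$, Young's inequality gives
\[
\norm{w}_Z\leq C\norm{(b_k)}_{\ell^2}\leq C\norm{(a_n)}_{\ell^2}.
\]
The series converges in $H^{1/2}\times H^{-1/2}$ uniformly in $t$, so $\vec w$ is continuous.
\end{proof}

\begin{lemma}[Interaction estimates]\label{lem:interactions}
If $0<\lambda<\frac12\kappa_\star v_\star$, then~\eqref{eq:interactions} holds.
\end{lemma}

\begin{proof}
Choose $\mu$ and $\kappa$ with $2\lambda/v_\star<\mu<\kappa<\kappa_\star$. Given $t\geq0$ and $x\in\R^d$, let $j$ minimize $|x-v_jt|$. For $k\neq j$ we have $|x-v_kt|\geq v_\star t/2$, so by~\eqref{eq:profile}
\[
r(t,x):=\sum_{k\neq j}|R_k(t,x)|\leq Ce^{-\mu v_\star t/2}\sum_{k=1}^Ne^{-(\kappa-\mu)|x-v_kt|}.
\]
Thus $r\in L^2_0$ and $\norm{r(t)}_{L^\infty}\to0$ as $t\to+\infty$. Since $f$ is Lipschitz on bounded sets and $f(0)=0$,
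\[
|\mathcal I|\leq|f(R)-f(R_j)|+\sum_{k\neq j}|f(R_k)|\leq Cr,
\]
whence $\norm{\mathcal I}_{L^2_T}\to0$. In the same way,
\[
|f'(R)-V|\leq|f'(R)-f'(R_j)|+\sum_{k\neq j}|f'(R_k)|.
\]
This tends to zero uniformly in $x$, because $f'$ is uniformly continuous on bounded sets and $f'(0)=0$.
\end{proof}

\end{document}
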